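\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\rt}{r_{<}}
\newcommand{\chit}{\chi_{<}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{Ordered matchings versus triangles via generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordered Ramsey number $\rt(K_3,M)$ is the least $N$ for which the
complement of every triangle-free graph on $[N]$ contains an ordered copy
of $M$. Balko and Poljak asked how fast it grows when $M$ is a random
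$n$-vertex ordered matching of interval chromatic number two. We show that
asymptotically almost surely
\[
   \rt(K_3,M)\ge \frac{n^{7/5}}{(\log n)^{10}}.
\]
The best earlier lower bound, due to Chen, Lin and You, has exponent $4/3$,
as does the original bound of Conlon, Fox, Lee and Sudakov for unrestricted
matchings. Our coloring joins intervals of two different lengths. It is built
from a triangle-free graph whose small sets expand almost optimally, which we
obtain from a generalized quadrangle of order $(q,q^2)$. Together with a short
local lemma argument, this places the exponent in the problem of Balko and
Poljak between $7/5$ and $3/2$.
\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph whose vertices are linearly ordered, and a
\emph{copy} of one ordered graph in another is the image of an increasing map
that sends edges to edges. The \emph{ordered Ramsey number} $\rt(H_1,H_2)$ is
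the smallest $N$ such that, however the pairs of $[N]=\{1,\dots,N\}$ are given
colors $1$ and $2$, some color $i$ contains a copy of $H_i$. The
\emph{interval chromatic number} $\chit(H)$ is the smallest number of
independent intervals into which $V(H)$ can be cut. Our matchings have no
isolated vertices.

Ordered Ramsey numbers were first studied systematically by Balko, Cibulka,
Kr\'al and Kyn\v{c}l~\cite{BCKK} and by Conlon, Fox, Lee and
Sudakov~\cite{CFLS}. One of the basic off-diagonal cases is that of a triangle
and an $n$-vertex matching $M$. Without the order the answer is linear in $n$.
With the order, the theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} gives
$\rt(K_3,M)=O(n^2/\log n)$, and the growth can be superlinear.

\begin{theorem}[Conlon, Fox, Lee and Sudakov~\cite{CFLS}]
For every even $n$, some ordered matching $M$ on $n$ vertices has
$\rt(K_3,M)=\Omega\bigl((n/\log n)^{4/3}\bigr)$.
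\end{theorem}

Much of the later work concerns matchings with $\chit(M)=2$. For $n=2m$ these
are the matchings
\[
   M_\pi=\bigl\{\{i,m+\pi(i)\}:i\in[m]\bigr\},
\]
where $\pi$ is a permutation of $[m]$. For uniformly random $\pi$,
Rohatgi~\cite{Ro} proved the upper bound $O(n^{24/13})$. Balko and
Poljak~\cite{BP} lowered it to $O(n^{7/4})$, proved the lower bound
$\Omega((n/\log n)^{5/4})$, and posed the following problem.

\begin{problem}[Balko and Poljak~\cite{BP}]\label{prob}
Determine the growth rate of $\rt(K_3,M)$ when $M$ is chosen uniformly among
the ordered matchings on $n$ vertices with $\chit(M)=2$.
\end{problem}

Chen, Lin and You recently brought the lower bound in this problem up to the
exponent of Conlon, Fox, Lee and Sudakov, by blowing up a pseudorandom
triangle-free graph of Guo and Warnke~\cite{GW}.

\begin{theorem}[Chen, Lin and You~\cite{CLY}]
The random matching of Problem~\ref{prob} asymptotically almost surely has
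$\rt(K_3,M)=\Omega\bigl(n^{4/3}/(\log n)^{1/3}\bigr)$.
\end{theorem}

Our main result shows that $4/3$ is not the correct exponent.

\begin{theorem}\label{thm:main}
Let $M$ be a uniformly random ordered matching on $n$ vertices with
$\chit(M)=2$. Then, asymptotically almost surely,
\[
   \rt(K_3,M)\ge\frac{n^{7/5}}{(\log n)^{10}}.
\]
\end{theorem}

We do not settle Problem~\ref{prob}. To locate the remaining gap we include
the following upper bound. Its proof is a short application of the local
lemma, which Geneson~\cite{Ge} has recently used for the closely related
extremal problem on random permutation matrices, and we claim no novelty for
the method.

\begin{proposition}\label{prop:upper}
The same random matching asymptotically almost surely satisfies
$\rt(K_3,M)=O\bigl(n^{3/2}\sqrt{\log n}\bigr)$.
\end{proposition}

We outline the proof of Theorem~\ref{thm:main}, ignoring logarithmic factors.
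The colorings in \cite{BP,CLY,CFLS} cut $[N]$ into intervals of one length and
join a proportion $p$ of the pairs of intervals in color~$1$. This defeats the
embeddings in which each side of $M$ is spread over at least $1/p$ and at most
$pn$ intervals, and so it works up to $N=p^2n^2$. Neighborhoods in color~$1$
are cliques in color~$2$, which forces $pN\le n$. The two conditions meet at
$N=n^{4/3}$.

We use intervals of two lengths. With $n=q^5$ and $p=q^{-2}$, we take $q^3$
long intervals, each made of $q$ short intervals of length $q^3$. Each side of
an embedding is then suitably spread at one of the two scales. The use of
rectangles of several shapes is inspired by a construction of Fox~\cite{Fox}
for pattern-avoiding matrices. The difficulty here is to avoid triangles. One
side of $M$ may be compressed while the other is spread out, so short
intervals must be joined completely to long ones, and three such joins
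arranged cyclically form a triangle. We therefore need a triangle-free graph
on the $q^3$ long intervals in which any $q$ vertices dominate all but $q^2$
vertices. Graphs resembling the outcome of the triangle-free process are far
from this: their degrees are about $q^{3/2}$, so $q$ vertices dominate only a
vanishing proportion. We construct the required graph from a generalized
quadrangle. Its bounded triple codegrees then allow us to add the edges
between short intervals. The final step is a union bound over coarse
descriptions of embeddings, as in~\cite{CLY}.

\medskip

Section~\ref{sec:prelim} collects the tools and constructs the expanding
triangle-free graph. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, and Proposition~\ref{prop:upper} in
Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and rounding is ignored where it is immaterial.
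Throughout, $q$ is a sufficiently large prime and
\[
   \lambda=\log q .
\]
An event holds \emph{with high probability} if its probability tends to $1$ as
$q\to\infty$. Besides the usual Chernoff and Hoeffding bounds~\cite{AS}, we
use the fact that a sum $X$ of independent indicator variables with mean at
most $\mu$ satisfies
\begin{equation}\label{eq:tail}
   \bbP(X\ge y)\le (e\mu/y)^y\qquad\text{for all }y>0 .
\end{equation}

The following consequence of Br\`egman's inequality is the only property of
random permutations needed for Theorem~\ref{thm:main}.

\begin{lemma}[Chen, Lin and You~{\cite[Lemma 2.5]{CLY}}]\label{lem:avoid}
Let $Z\subseteq[m]\times[m]$ and let $\pi$ be a uniformly random permutation
of $[m]$. The probability that no pair $(i,\pi(i))$ lies in $Z$ is at most
$\exp(-|Z|/(2m))$.
\end{lemma}

The points and lines of an elliptic quadric in $\mathrm{PG}(5,q)$ form a
generalized quadrangle of order $(q,q^2)$. We need the following standard
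facts about it; see Payne and Thas~\cite[Sections 1.2, 1.3 and 3.1]{PT}.

\begin{lemma}\label{lem:gq}
There is a point--line geometry with $v=(q+1)(q^3+1)$ points such that:
\begin{enumerate}
\item[(i)] each line has $q+1$ points, each point is on $q^2+1$ lines, and two
points share at most one line;
\item[(ii)] any three pairwise collinear points lie on one line;
\item[(iii)] for any two non-collinear points, exactly $q^2+1$ points are
collinear with both;
\item[(iv)] for any three pairwise non-collinear points, exactly $q+1$ points
are collinear with all three.
\end{enumerate}
\end{lemma}

We turn this geometry into a triangle-free graph by splitting every line at
random, a device used by Dudek and R\"odl~\cite{DR}, Conlon~\cite{Co}, and
Mattheus and Verstraete~\cite{MaV}, among others. What matters for us is that
no codegree exceeds the average by more than a factor $1+O(\lambda/q)$.

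\begin{lemma}\label{lem:H}
There is a triangle-free graph $H$ on $v$ vertices with the following
properties.
\begin{enumerate}
\item[(a)] Any one, two or three distinct vertices have at most $q^3$,
$q^2/4+q\lambda$ or $q+1$ common neighbors, respectively.
\item[(b)] If $U\subseteq V(H)$ and $|U|>32\lambda q^3$, then fewer than $q^2$
vertices have less than $|U|/(4q)$ neighbors in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each incident point--line pair in Lemma~\ref{lem:gq} an independent
uniformly random bit. Join two collinear points if their bits on their common
line differ. Each line induces a bipartite graph, so $H$ is triangle-free
by~(ii).

Conditioning on the bits at a point shows that its degree has distribution
$\mathrm{Bin}(q^3+q,1/2)$. Likewise, by (iii), the codegree of two
non-collinear points has distribution $\mathrm{Bin}(q^2+1,1/4)$. By
Hoeffding's inequality, a given degree lies outside $[q^3/2-q^2,\,q^3]$ with
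probability at most $2e^{-q}$, and a given such codegree exceeds
$q^2/4+q\lambda$ with probability at most $e^{-\lambda^2}$. Since $v=O(q^4)$,
we may fix an outcome in which none of these events occurs. Two collinear
points have at most $q-1$ common neighbors by~(ii). Together with (iv), this
proves~(a).

For (b), let $A$ be any set of $q^2$ vertices, and let $d(y)$ be the number of
neighbors of $y$ in $A$. The degree and codegree bounds give
\[
   \sum_y d(y)\ge \frac{q^5}{2}-q^4,
   \qquad
   \sum_y d(y)^2\le q^5+q^4\Bigl(\frac{q^2}{4}+q\lambda\Bigr).
\]
As $v\le q^4+2q^3$, it follows that
\begin{equation}\label{eq:var}
   \sum_y\Bigl(d(y)-\frac q2\Bigr)^2
   =\sum_y d(y)^2-q\sum_y d(y)+\frac{vq^2}{4}
   \le\Bigl(\lambda+\frac52\Bigr)q^5\le 2\lambda q^5 .
\end{equation}
If every vertex of $A$ had less than $|U|/(4q)$ neighbors in $U$, the average
of $d(y)$ over $U$ would be less than $q/4$. By convexity, the vertices of $U$
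would contribute at least $|U|q^2/16>2\lambda q^5$ to the left side of
\eqref{eq:var}, a contradiction.
\end{proof}

We now pass to a random induced subgraph. The analysis is a two-sided form of
the fingerprint argument of Kleitman and Winston~\cite{KW}. Related counting
arguments were used for Ramsey constructions by Alon and R\"odl~\cite{AR} and
by Mubayi and Verstraete~\cite{MuV}.

\begin{lemma}\label{lem:F}
There is a triangle-free graph $F$ on $[q^3]$ with the following properties.
\begin{enumerate}
\item[(F1)] Any one, two or three distinct vertices have at most $3q^2$, $q$
or $\lambda$ common neighbors, respectively.
\item[(F2)] For every set $X$ of at least $q\lambda^2$ vertices, at most
$128\lambda q^2$ vertices have no neighbor in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be given by Lemma~\ref{lem:H}, and put each of its vertices in $S$
independently with probability $2/q$. With high probability $|S|\ge q^3$. Both
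properties pass to induced subgraphs, so it suffices to show that $H[S]$ has
them with high probability.

The expected numbers of common neighbors in $S$ of one, two and three vertices
are at most $2q^2$, $q/2+2\lambda$ and $3$. By Chernoff's bound and
\eqref{eq:tail}, each of the $O(q^{12})$ inequalities in (F1) fails with
probability $q^{-\omega(1)}$.

For $T\subseteq V(H)$, let $U(T)$ be the set of vertices of $H$ with no
neighbor in $T$, and let $C(T)$ be the set of vertices with less than
$|U(T)|/(4q)$ neighbors in $U(T)$. Call $T$ \emph{finished} if
$|U(T)|\le32\lambda q^3$. If $T$ is finished, Chernoff's bound gives
\[
   \bbP\bigl(|S\cap U(T)|>128\lambda q^2\bigr)\le \exp(-\lambda q^2).
\]
If $T$ is unfinished, then $|C(T)|<q^2$ by Lemma~\ref{lem:H}(b), and
\eqref{eq:tail} gives
\[
   \bbP\bigl(|S\cap C(T)|\ge q\lambda^2\bigr)
   \le(2e/\lambda^2)^{q\lambda^2}.
\]
Both bounds are $\exp(-\omega(q\lambda^2))$, and there are at most
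$(v+1)^{4q\lambda}\le\exp(17q\lambda^2)$ sets $T$ with $|T|\le4q\lambda$.
Hence, with high probability, none of these events occurs for any such $T$.
Assume this, and let $X\subseteq S$ with $|X|\ge q\lambda^2$.

Start with $T=\varnothing$. As long as $T$ is unfinished and
$|T|\le4q\lambda$, the set $X$ is not contained in $C(T)$, and we add a vertex
of $X\setminus C(T)$ to $T$. Each step multiplies $|U(T)|$ by at most
$1-1/(4q)$, so $|U(T)|\le2q^4e^{-|T|/(4q)}$ throughout. The process therefore
reaches a finished set $T\subseteq X$ with $|T|\le4q\lambda$. Since
$U(X)\subseteq U(T)$, we get $|S\cap U(X)|\le128\lambda q^2$, as required.
\end{proof}

Apart from logarithmic factors, the two sizes in (F2) cannot both be reduced.
Indeed, consider any triangle-free graph on $q^3$ vertices. Either some
neighborhood is an independent set of size at least $q^2$, or every set of
$q/2$ vertices leaves half of the graph undominated.

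\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix the graph $F$ of Lemma~\ref{lem:F}, and write $N_F(I)$ for the
neighborhood of a vertex $I$. Set
\[
   g=q\lambda,\qquad t=q^2\lambda^6,\qquad p=\frac1{10q^2\lambda^3},
   \qquad \Omega=[q^3]\times[g].
\]
The elements of $\Omega$ are called \emph{blocks}, and the sets
$\Omega_I=\{I\}\times[g]$ are called \emph{segments}. They will become the
short and the long intervals. For $I\in[q^3]$, put
\[
   [I,0]=\Omega_I,\qquad [I,a]=\{(I,a)\}\quad\text{for }a\in[g].
\]
We call these sets \emph{units}; the former are \emph{large} and the latter
are \emph{small}. A \emph{$t$-family} is a set of $t$ units that are all large
or all small. There are fewer than $q^5$ units, so there are at most
$\exp(10t\lambda)$ ordered pairs of $t$-families. Since $pt=\lambda^3/10$, an
event of probability $\exp(-\Omega(pt^2))$ can be excluded for all these pairs
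simultaneously.

Two units are \emph{joined} in a graph on $\Omega$ if every block of one is
adjacent to every block of the other. Most of the work lies in the next
proposition.

\begin{proposition}\label{prop:host}
There is a triangle-free graph $G$ on $\Omega$ such that, for any two
$t$-families $\cU$ and $\cW$, at least $pt^2$ of the pairs in $\cU\times\cW$
are joined in $G$.
\end{proposition}

\begin{proof}
For every ordered pair $(I,J)$ of adjacent vertices of $F$, choose
$\sigma(I,J)\in\{0,1,\dots,g\}$ uniformly and independently. Let $G_0$ be the
graph on $\Omega$ obtained by joining $[I,\sigma(I,J)]$ to $\Omega_J$ for all
these pairs. The map $(I,a)\mapsto I$ is a homomorphism from $G_0$ to $F$, so
$G_0$ is triangle-free. We establish three properties of $G_0$ and then add
edges between individual blocks.

\begin{claim}\label{clm:degree}
With high probability, $G_0$ has maximum degree at most $21q^2$.
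\end{claim}

\begin{proof}
For fixed $I$ and $a\in\{0,\dots,g\}$, each of the sets
$\{J:\sigma(I,J)=a\}$ and $\{J:\sigma(J,I)=0\}$ has expected size at most
$3q^2/g$ by (F1). Its size exceeds $6q^2/g$ with probability at most
$\exp(-q^2/g)=\exp(-q/\lambda)$, so with high probability this never happens.
In that case a block $(I,a)$ receives at most $12q^2$ neighbors from the pairs
with $\sigma(I,J)\in\{0,a\}$, at most $6q^2$ from those with $\sigma(J,I)=0$,
and at most $3q^2$ from those with $\sigma(J,I)\ne0$.
\end{proof}

\begin{claim}\label{clm:large}
With high probability, for any two $t$-families $\cU,\cW$ of which at least
one consists of large units, at least $pt^2$ pairs in $\cU\times\cW$ are
joined in $G_0$.
\end{claim}

\begin{proof}
By symmetry, assume that the units of $\cW$ are large. Let $\Pi$ be the set of
pairs $([I,a],\Omega_J)\in\cU\times\cW$ with $IJ\in E(F)$. Any $t/2$ units of
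$\cU$ meet at least $t/(2g)\ge q\lambda^2$ segments. We can therefore greedily
choose $t/(2q\lambda^2)$ disjoint subsets of $\cU$, each consisting of
$q\lambda^2$ units in distinct segments. By (F2), each subset accounts for at
least $t-128\lambda q^2\ge t/2$ members of $\Pi$. Thus
$|\Pi|\ge t^2/(4q\lambda^2)$.

A pair $([I,a],\Omega_J)\in\Pi$ is joined if $\sigma(I,J)=a$. The number of
pairs for which this happens is a sum of independent indicator variables, one
for each $(I,J)$, with mean $|\Pi|/(g+1)\ge2pt^2$. It is less than $pt^2$ with
probability at most $\exp(-pt^2/4)$, and a union bound proves the claim.
\end{proof}

Call a pair of blocks \emph{open} if the blocks lie in different segments and
have no common neighbor in $G_0$.

\begin{claim}\label{clm:open}
With high probability, for any two sets $U,W$ of $t$ blocks, at least $t^2/2$
pairs in $U\times W$ are open.
\end{claim}

\begin{proof}
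Let $I\ne I'$ and $J\in N_F(I)\cap N_F(I')$. Say that the block $(I,a)$
\emph{touches $I'$ through $J$} if
\[
   \sigma(I,J)\in\{0,a\}
   \qquad\text{or}\qquad
   \sigma(J,I)\in\{0,\sigma(J,I')\}.
\]
Suppose that $(I,a)$ and $(I',a')$ have a common neighbor $(J,b)$. If $(I,a)$
does not touch $I'$ through $J$, then its edge to $(J,b)$ must come from
$\sigma(J,I)=b$, and moreover $\sigma(J,I')\ne b$. The edge from $(I',a')$ to
$(J,b)$ then comes from $\sigma(I',J)\in\{0,a'\}$ or from $\sigma(J,I')=0$.
Hence
\begin{equation}\label{eq:touch}
   (I,a)\text{ touches }I'\qquad\text{or}\qquad (I',a')\text{ touches }I .
\end{equation}

Let $r=\lceil\lambda\rceil$. We show that, with high probability, the
following holds uniformly for all sets $R$ of $r$ vertices of $F$:
\begin{equation}\label{eq:R}
   \text{only $o(t)$ blocks touch more than $r/10$ members of $R$.}
\end{equation}

Fix $R$. Call a vertex of $F$ \emph{popular} if it has at least three
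neighbors in $R$, and \emph{ordinary} if it has one or two. By (F1) there are
at most $\binom r3\lambda=O(\lambda^4)$ popular vertices. A block that touches
$I'$ through $J$ is adjacent to all of $\Omega_J$ or to all of
$[J,\sigma(J,I')]$. So, on the event of Claim~\ref{clm:degree}, at most
$21(r+1)q^2$ blocks touch a member of $R$ through a given $J$. In total, only
$O(q^2\lambda^5)=o(t)$ blocks touch a member of $R$ through a popular vertex.

Now let $I\notin R$. By (F1), $I$ has at most $rq$ ordinary neighbors. Call
$I$ \emph{out-bad} if, for some $a\in[g]$, at least $r/40$ of its ordinary
neighbors $J$ satisfy $\sigma(I,J)\in\{0,a\}$. Call $I$ \emph{in-bad} if at
least $r/40$ of them satisfy
\begin{equation}\label{eq:in}
   \sigma(J,I)\in\{0\}\cup\{\sigma(J,I'):I'\in R\cap N_F(J)\}.
\end{equation}
The events that different vertices are out-bad are independent. The events
that different vertices are in-bad are independent once we condition on all
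$\sigma(J,I')$ with $I'\in R$, and the set in \eqref{eq:in} is then a fixed
set of at most three values. Each count in these definitions is thus a sum of
independent indicator variables with mean at most $3rq/g=3r/\lambda$. By
\eqref{eq:tail}, a given $I$ is bad of a given kind with probability at most
\[
   g\,(120e/\lambda)^{r/40}\le q^{-4}.
\]
The probability that there are $q$ bad vertices of the same kind is therefore
at most $2(q^3\cdot q^{-4})^q=2q^{-q}$. There are at most $q^{3r}$ choices of
$R$, so with high probability every $R$ has at most $2q$ bad vertices.

The segments of the bad vertices and of the members of $R$ contain at most
$(2q+r)g=o(t)$ blocks. Any other block touches members of $R$ through at most
$r/20$ ordinary vertices, each of which accounts for at most two members.
This proves \eqref{eq:R}.

Assume \eqref{eq:R}, and let $U,W$ be sets of $t$ blocks. Choose $r$ blocks of
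$W$ uniformly and independently, and let $I_1,\dots,I_r$ be the indices of
their segments. These indices are distinct with probability at least
$1-r^2g/t=1-o(1)$. When they are distinct, \eqref{eq:R} shows that there are
at most $(1/10+o(1))rt$ pairs $(u,i)\in U\times[r]$ such that $u$ touches
$I_i$. Taking expectations, we find that at most $(1/10+o(1))t^2$ pairs
$((I,a),(I',a'))\in U\times W$ satisfy the first alternative in
\eqref{eq:touch}. The same bound holds for the second alternative, and at most
$gt=o(t^2)$ pairs lie in a common segment. All remaining pairs are open.
\end{proof}

Fix $G_0$ with the properties in Claims~\ref{clm:degree}--\ref{clm:open}. It
remains to deal with two families of small units. For this we use the deletion
method in the form given by Krivelevich~\cite{Kr}.

A \emph{conflict} is either a set of three open pairs forming a triangle, or a
set of two open pairs $uz,zw$ with $uw\in E(G_0)$. An open pair lies in at
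most $|\Omega|$ conflicts of the first kind and at most $42q^2$ of the second.
Select each open pair independently with probability $\theta=16p$. Take a
maximal collection of pairwise disjoint conflicts consisting of selected
pairs, and discard all pairs in these conflicts. Let $G$ be obtained from
$G_0$ by adding the remaining selected pairs.

The graph $G$ is triangle-free. Indeed, $G_0$ has no triangle, a triangle with
exactly one edge outside $G_0$ would contradict the openness of that edge, and
a triangle with two or three such edges would contradict maximality.

Let $U,W$ be sets of $t$ blocks, and let $O$ be the set of unordered open
pairs $uw$ with $u\in U$ and $w\in W$. By Claim~\ref{clm:open},
$t^2/4\le|O|\le t^2$. Thus at least $2pt^2$ members of $O$ are selected, except
with probability at most $\exp(-pt^2/2)$. The expected number of fully
selected conflicts that meet $O$ is
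\[
   \mu\le t^2\bigl(|\Omega|\theta^3+42q^2\theta^2\bigr)=o(pt^2),
\]
because $|\Omega|\theta^2=O(\lambda^{-5})$ and $q^2\theta=O(\lambda^{-3})$. Put
$y=pt^2/3$. Disjoint conflicts are selected independently, so the probability
that some $y$ pairwise disjoint conflicts meeting $O$ are fully selected is at
most $\mu^y/y!\le e^{-y}$. Outside these two exceptional events, at most
$3y=pt^2$ members of $O$ are discarded, and at least $pt^2$ are edges of $G$. A
union bound over $U$ and $W$, together with Claim~\ref{clm:large}, completes
the proof.
\end{proof}

We now define the coloring. Let $n=2m$ be large, and let $q$ be the largest
prime with $q^5\lambda^{12}\le m$. By Bertrand's postulate,
$m=\Theta(q^5\lambda^{12})$. Put
\[
   h=4g,\qquad k=4th=16q^3\lambda^7,\qquad s=\lfloor m/k\rfloor,\qquad
   N=|\Omega|\,hs .
\]
Note that $ks\ge m/2$. Cut $[N]$ into consecutive intervals of length $hs$,
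and identify them with the blocks of $\Omega$ in lexicographic order. Every
unit then corresponds to an interval of $[N]$. Give a pair of vertices
color~$1$ if their blocks are adjacent in the graph $G$ of
Proposition~\ref{prop:host}, and color~$2$ otherwise. There is no triangle in
color~$1$.

\begin{proposition}\label{prop:nocopy}
If $\pi$ is a uniformly random permutation of $[m]$, then color~$2$ contains a
copy of $M_\pi$ with probability $o(1)$.
\end{proposition}

\begin{proof}
In each of the two \emph{sides} $[m]$ and $\{m+1,\dots,2m\}$, fix $k$ disjoint
intervals of length $s$, called \emph{pieces}. A \emph{profile} consists of a
choice of $th$ pieces on each side, with a unit assigned to each chosen piece,
subject to the following condition: on each side, the chosen pieces can be
divided into $h$ groups of size $t$ so that the units assigned to each group
form a $t$-family. Each of the $2k$ pieces receives either a unit or nothing,
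so there are at most $q^{10k}$ profiles.

\begin{claim}\label{clm:profile}
For every increasing map $\phi\colon[2m]\to[N]$ there is a profile in which
each chosen piece is mapped by $\phi$ into its assigned unit.
\end{claim}

\begin{proof}
Consider one side, and identify its pieces with their images. A boundary
between consecutive blocks splits at most one piece. In particular, at most
$q^3\le k/4$ pieces fail to lie in a single segment. Call a segment
\emph{crowded} if it contains more than $h$ pieces. There are at most $k/h=4t$
crowded segments, so at most $4tg=k/4$ pieces lie in a crowded segment without
lying in a single block.

Each of the remaining pieces, of which there are at least $k/2$, lies in a
segment that is not crowded or lies in a single block. One of these
alternatives holds for at least $k/4=th$ pieces. Choose $th$ such pieces, and
assign to them their segments in the first case and their blocks in the
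second. No unit is assigned more than $h$ times; in the second case this is
because a block has length $hs$. Number the chosen pieces from left to right
and group them by their residues modulo $h$. Pieces with the same unit are
consecutive, so the $t$ units in each group are distinct.
\end{proof}

Fix a profile. Let $Z$ be the set of pairs $(i,j)\in[m]\times[m]$ such that
$i$ and $m+j$ lie in chosen pieces whose units are joined in $G$. Applying
Proposition~\ref{prop:host} to each of the $h^2$ pairs consisting of a left
group and a right group, we obtain
\[
   |Z|\ge h^2\cdot pt^2\cdot s^2=p\Bigl(\frac{ks}{4}\Bigr)^2\ge\frac{pm^2}{64}.
\]
If a map that fits this profile embeds $M_\pi$ in color~$2$, then no pair
$(i,\pi(i))$ lies in $Z$. The set $Z$ does not depend on $\pi$, so by
Lemma~\ref{lem:avoid} this has probability at most $\exp(-pm/128)$. By
Claim~\ref{clm:profile} and the union bound, the probability in the
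proposition is at most
\[
   \exp\Bigl(10k\lambda-\frac{pm}{128}\Bigr)
   \le\exp\Bigl(160\,q^3\lambda^8-\frac{q^3\lambda^9}{1280}\Bigr)=o(1).\qedhere
\]
\end{proof}

By Proposition~\ref{prop:nocopy}, asymptotically almost surely
\[
   \rt(K_3,M_\pi)>N\ge\frac{q^3ghm}{2k}=\frac{q^2m}{8\lambda^5}
   =\Omega\left(\frac{m^{7/5}}{(\log m)^{49/5}}\right).
\]
For large $n=2m$ this exceeds $n^{7/5}/(\log n)^{10}$, and
Theorem~\ref{thm:main} follows.

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

Let $n=2m$. Cut each side of $M_\pi$ into $K=O(\sqrt{m/\log m})$ intervals of
length at most $\ell=\lfloor\sqrt{m\log m}\rfloor$, again called pieces, and
put $D=\lceil10\log m\rceil$. Two given pieces on opposite sides are connected
by at least $D$ edges with probability at most
$\binom{\ell}{D}(\ell/m)^D\le(e/10)^D\le m^{-10}$. So asymptotically almost
surely no two pieces are connected by $D$ edges. Fix such a $\pi$.

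Let $L=32Dn$, and consider a coloring of the pairs of $[2KL]$ with no triangle
in color~$1$. We may assume that all degrees in color~$1$ are less than $n$,
since a neighborhood in color~$1$ is a clique in color~$2$. Cut $[2KL]$ into
intervals $X_1<\dots<X_{2K}$ of length $L$. Independently for each $a$, map
the $a$th piece onto consecutive vertices of $X_a$, starting at a uniformly
random vertex of the first half of $X_a$. The resulting map is increasing.

An edge of $M_\pi$ between the $a$th and $b$th pieces receives color~$1$ with
probability at most $4e_{ab}/L^2$, where $e_{ab}$ is the number of pairs of
color~$1$ between $X_a$ and $X_b$. Since $\sum_b e_{ab}\le nL$, these
probabilities sum to at most $4Dn/L=1/8$ over the edges at any one piece. Each
of these events is mutually independent of the events for edges that avoid its
two pieces, and the other events, itself included, have total probability at
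most $1/4$. The Lov\'asz local lemma~\cite{AS}, with each event weighted by
twice its probability, gives a map under which every edge has color~$2$. Hence
$\rt(K_3,M_\pi)\le2KL=O(n^{3/2}\sqrt{\log n})$.

\bigskip\noindent
\textbf{Concluding remarks.}
The answer to Problem~\ref{prob} lies between $n^{7/5-o(1)}$ and
$n^{3/2+o(1)}$, and we do not know whether either bound is the truth. The
exponent $7/5$ is what the count in the introduction allows for two scales,
namely $N\le p^4n^3$ together with $pN\le n$. Going further by this method
would require a third scale. It also appears to require an analogue of
Lemma~\ref{lem:F} on $V$ vertices in which sets of size $V^{1/3-\varepsilon}$
dominate all but a polynomially small proportion of the graph. This leads to a
question of independent interest: for which $\alpha<1/3$ are there
triangle-free graphs on $V$ vertices in which every $V^{\alpha+o(1)}$ vertices
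dominate all but $V^{1-\alpha+o(1)}$ vertices?

\end{document}
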